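\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\elt}[1]{\overline{#1}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\emptyword}{\varepsilon}

\begin{document}

\title{Regular cross-sections and Markov monoids: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monoid is Markov if, over some finite generating set, it has a regular
cross-section that is closed under taking prefixes. Cain \& Maltcev proved
that a monoid can have a regular cross-section over every finite generating
set without being Markov. This paper gives a short proof of their theorem,
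using a smaller monoid and a single fixed generating set. The argument also
applies to their original monoid. Brief proofs are included of two further
results of theirs: finitely generated commutative semigroups are strongly
Markov, and a finitely generated subsemigroup of a virtually abelian or
polycyclic group can fail to be Markov.
\end{abstract}

\section{Introduction}

Markov groups, which are the groups having a prefix-closed regular language
of unique representatives, go back to Gromov \cite[\S~5.2]{gromov} and to
Ghys \& de~la Harpe \cite{ghys}. Cain \& Maltcev \cite{cm} extended the
notion to semigroups and monoids. A basic question about the extended
definition is whether prefix-closure excludes any monoid, given that one is
free to choose the generating set. They showed that it does:

\begin{theorem}[{\cite[\S~6]{cm}}]
\label{thm:main}
There is a finitely generated monoid that has a regular cross-section over
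every finite generating set but is not Markov.
\end{theorem}

The main purpose of this paper is to simplify the proof of this theorem. The
argument in \cite{cm}, which appears to be the only one in the literature,
works over an arbitrary generating set. It sorts the generators into six
subalphabets and proves three pumping lemmata, with explicit length
estimates, to determine the shapes of various representatives.

Two observations remove the need for this analysis. First, when a Markov
language is rewritten over a fixed generating set, a trace of prefix-closure
survives: each long word has a prefix in the language that is only boundedly
shorter. This is all the proof needs, so it can be carried out over two
letters $x$ and $y$. Second, the shapes of the relevant representatives are
controlled by one ultimately periodic set of integers. Regularity forces
this set to be finite, and the trace of prefix-closure then forces it to be
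infinite.

The design of the example is inherited from \cite{cm}: the monoid is built
from an action by the construction of Maltcev \& Ru\v{s}kuc
\cite[\S~5]{mr}, and a sparse set of integers and a sink are used to force
certain words into every regular cross-section. The use of a fixed
generating set for such monoids follows Brough, Cain \& Maltcev \cite{bcm},
who employed it to rule out regular cross-sections altogether. What is added
here is the use of the two observations above, and the smaller example that
they permit.

Definitions are collected in \S~\ref{sec:prelim}, and the reduction to two
letters is made in \S~\ref{sec:change}. Theorem~\ref{thm:main} is proved in
\S~\ref{sec:example}. The remaining sections are supplements. In
\S~\ref{sec:original} the same argument is applied to the monoid of
\cite{cm}, so that nothing is lost by changing the example. Two other results
highlighted in \cite{cm} are treated in \S\S~\ref{sec:comm}--\ref{sec:vabel}:
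the first by a standard method, and the second by a single four-generator
example. No result of \cite{cm} is assumed anywhere.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and cross-sections}

All alphabets are finite. When an alphabet $A$ represents a generating set
for a semigroup or monoid $S$, the element represented by a word $w$ is
written $\elt{w}$. The empty word $\emptyword$ is allowed as a representative
when $S$ is treated as a monoid, but not when it is treated as a semigroup.
A \defterm{cross-section} for $S$ over $A$ is a language containing exactly
one representative of each element of $S$.

\begin{definition}
A monoid is \defterm{Markov} if it has a prefix-closed regular cross-section
over some alphabet. A semigroup is \defterm{Markov} if it has a regular
cross-section, over some alphabet, that is closed under taking non-empty
prefixes. In either case, it is \defterm{strongly Markov} if such a
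cross-section, made up of representatives of minimal length, exists over
every alphabet representing a generating set.
\end{definition}

The proofs below that a monoid is not Markov use only closure under
non-empty prefixes, so they apply to both versions of the definition. For
the mere existence of a regular cross-section, the convention about
$\emptyword$ is immaterial, since exchanging one word for another preserves
regularity.

\subsection{Regular languages}

Regular languages are those accepted by deterministic finite automata. They
are closed under Boolean operations, under homomorphic images, and under
left quotients: if $H$ and $U$ are regular, so is
$\{v : uv \in H \text{ for some } u \in U\}$. See \cite[Ch.~3]{hu}. Notice
also that, for a letter $x$, the states that a deterministic finite
automaton reaches on reading $\emptyword, x, x^2, \ldots$ form an ultimately
periodic sequence.

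\subsection{Monoids from actions}

Let a monoid $F$ act on the right of a set $T$. Following
\cite[\S~5]{mr}, let $F[T]$ be the disjoint union $F \cup T$, with the
multiplication of $F$ extended by
\[
tf = t \cdot f, \qquad ft = t, \qquad t't = t
\qquad (f \in F,\ t,t' \in T).
\]
However it is bracketed, a product involving an element of $T$ equals the
last such element acted on by the factors following it. So $F[T]$ is a
monoid, with the same identity as $F$.

\section{Changing generators}
\label{sec:change}

\begin{definition}
A language $K$ has \defterm{bounded gaps} if there is a constant $k$ such
that, from any word in $K$ of length greater than $k$, one can obtain another
word in $K$ by deleting a non-empty suffix of length at most $k$.
\end{definition}

[This is a variant of the quasiprefix-closure considered for normal forms of
groups in \cite{kb}. The first assertion of the next lemma is well known;
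see, for instance, \cite[Proposition~5.3]{cm}.]

\begin{lemma}
\label{lem:change}
Let $L$ be a regular cross-section for a semigroup or monoid $S$ over $A$,
and let $B$ represent a generating set for $S$. Then $S$ has a regular
cross-section $H$ over $B$. If $L$ is closed under taking non-empty prefixes,
then $H$ can be chosen to have bounded gaps.
\end{lemma}

\begin{proof}
For each $a \in A$, choose a word $a\phi$ over $B$ representing $\elt{a}$,
and extend $\phi$ to a homomorphism $A^* \to B^*$. Since $u$ and $u\phi$
always represent the same element, $H = L\phi$ is a regular cross-section.

Suppose $L$ is closed under taking non-empty prefixes, and let
$k = \max_{a \in A} |a\phi|$. Let $u \in L$ with $|u\phi| > k$. Write
$u = u'au''$, where $a$ is the last letter of $u$ whose image is non-empty.
Then $u\phi = (u'\phi)(a\phi)$ with $1 \leq |a\phi| \leq k$. So $u'$ is
non-empty, whence $u' \in L$ and $u'\phi \in H$.
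\end{proof}

From now on, $F$ is the free monoid $\{x,y\}^*$. Suppose $F$ acts on a set
$T$ with a base point $p$ such that $T = p \cdot F$. A word $v \in F$
\defterm{leads to} the point $p \cdot v$. A \defterm{cross-section for $T$}
is a subset of $F$ containing exactly one word leading to each point of $T$.

\begin{lemma}
\label{lem:action}
\begin{enumerate}
\item If $T$ has a regular cross-section, then $F[T]$ has a regular
cross-section over every finite generating set.
\item If $F[T]$ is Markov, then $T$ has a regular cross-section with bounded
gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B = \{x,y,p\}$ generates $F[T]$. A word over $B$ that does not
contain $p$ represents itself in $F$. Any other word factorizes uniquely as
$upv$ with $v \in F$, and it represents $p \cdot v$.
\begin{enumerate}
\item If $K$ is a regular cross-section for $T$, then $F \cup pK$ is one for
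$F[T]$ over $B$. Now apply Lemma~\ref{lem:change}.

\item By Lemma~\ref{lem:change}, $F[T]$ has a regular cross-section $H$ over
$B$ with bounded gaps, say with constant $k$. The language
\[
K = \{v \in F : upv \in H \text{ for some } u \in B^*\}
\]
is regular, and it is a cross-section for $T$ because each point of $T$ is
represented by exactly one word $upv \in H$. If $|v| > k$, then deleting at
most $k$ letters from the end of $upv$ affects only $v$. So $K$ has bounded
gaps. \qedhere
\end{enumerate}
\end{proof}

\section{A non-Markov monoid with a regular cross-section}
\label{sec:example}

Let $T$ consist of distinct points $p_i$, $q_i$, $r_i$ (for $i \geq 0$) and
$\Omega$, with base point $p = p_0$. For $i,j \geq 0$, put
\begin{align*}
p_i \cdot x &= p_{i+1}, & q_{j^2} \cdot x &= q_{(j+1)^2}, \\
p_i \cdot y &= q_i,     & q_{j^2} \cdot y &= r_j,
\end{align*}
and in every other case let $x$ and $y$ send a point to $\Omega$. As $F$ is
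free, this defines an action. Explicitly, for $i,j,\ell \geq 0$,
\begin{equation}
\label{eq:words}
\begin{aligned}
p \cdot x^i &= p_i, &\qquad p \cdot x^{j^2}yx^\ell &= q_{(j+\ell)^2}, \\
p \cdot x^iy &= q_i, & p \cdot x^{j^2}yx^\ell y &= r_{j+\ell},
\end{aligned}
\end{equation}
and all other words lead to $\Omega$. In particular, $T = p \cdot F$.

Theorem~\ref{thm:main} follows from the next two propositions.

\begin{proposition}
\label{prop:regular}
Over every finite generating set, $F[T]$ has a regular cross-section.
\end{proposition}

\begin{proof}
The words $x^i$, $x^iy$, $yx^iy$, and $y^3$ lead to $p_i$, $q_i$, $r_i$, and
$\Omega$ respectively. So $x^* \cup x^*y \cup yx^*y \cup \{y^3\}$ is a
regular cross-section for $T$, and Lemma~\ref{lem:action}(1) applies.
\end{proof}

\begin{proposition}
\label{prop:notmarkov}
No generating set makes $F[T]$ Markov.
\end{proposition}

\begin{proof}
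Otherwise, by Lemma~\ref{lem:action}(2), $T$ has a regular cross-section $K$
with bounded gaps. Let
\[
J = \{i \geq 0 : K \cap x^iyF \neq \{x^iy\}\}.
\]
That is, $i \in J$ if $K$ either omits $x^iy$ or contains a longer word
beginning with $x^iy$.

\smallskip
\noindent\textit{Step 1: $J$ is finite.}
Let $i$ be a non-square. Then $x^iy$ is the only word leading to $q_i$, so it
lies in $K$. Every longer word beginning with $x^iy$ leads to $\Omega$, and
only one word in $K$ leads to $\Omega$. Hence $J$ contains at most one
non-square. But whether $i \in J$ depends only on the state that a
deterministic automaton for $K$ reaches on reading $x^i$, so $J$ is
ultimately periodic. If it were infinite, it would contain an infinite
arithmetic progression, and so infinitely many non-squares.

\smallskip
\noindent\textit{Step 2: a contradiction.}
By \eqref{eq:words}, each of the infinitely many points $r_0,r_1,\ldots$ is
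reached by a word of $K$ of the form $x^{j^2}yx^\ell y$, and for such a word
$j^2 \in J$. Since $J$ is finite, there is a fixed $j$ such that
$x^{j^2}yx^\ell y \in K$ for infinitely many $\ell$. Since $K$ has bounded
gaps, it follows that $x^{j^2}yx^m \in K$ for infinitely many $m \geq 1$. For
each such $m$, let $n = (j+m)^2$. The distinct words $x^{j^2}yx^m$ and $x^ny$
both lead to $q_n$, so $x^ny \notin K$ and thus $n \in J$. This gives
infinitely many elements of $J$, contrary to Step~1.
\end{proof}

\section{The example of Cain \& Maltcev}
\label{sec:original}

The monoid in \cite[\S~6]{cm} is $F[T']$ for the following action. Let
$F' = \{x',y'\}^*$, let $R \subseteq F'$ be the set of words with an even
number of letters $y'$, and list $R$ as $w_0 = \emptyword, w_1, w_2, \ldots$
in shortlex order. The set $T'$ consists of $F'$, a point $\Omega$, points
$p_i$ for all $i \geq 1$, and points $q_i$ for those $i \geq 1$ that are not
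powers of~$2$. The action is given by
\[
p_i \cdot x = p_{i+1}, \qquad
p_i \cdot y = \begin{cases} w_j & \text{if $i = 2^j$ with $j \geq 0$,} \\
q_i & \text{otherwise,} \end{cases}
\]
and by $w \cdot x = wx'$ and $w \cdot y = wy'$ for $w \in F'$; both letters
send each $q_i$ and $\Omega$ to $\Omega$. Take $p = p_1$ as the base point.

\begin{proposition}
The monoid $F[T']$ also has the properties stated in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $W \subseteq F$ be the set of words with an odd number of letters $y$.
Then $x^* \cup x^*y \cup yW \cup \{x^2yx\}$ is a regular cross-section for
$T'$: its four parts account for the $p_i$, for the $q_i$ together with $R$,
for $F' - R$, and for $\Omega$. So Lemma~\ref{lem:action}(1) applies.

Suppose $K$ is a regular cross-section for $T'$ with bounded gaps, and define
$J$ as before. Step~1 shows that $J$ is finite, with the integers $2^j - 1$
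in place of the squares and $q_{i+1}$ in place of $q_i$.

For Step~2, use the points $(x')^jy'$ in place of the $r_j$. A word leading
to $(x')^jy'$ begins with some $x^iy$ for which $p \cdot x^iy$ is a prefix of
$(x')^jy'$ lying in $R$, and hence is a power of $x'$. So the word has the
form $x^iyx^\ell y$, and if it lies in $K$ then $i \in J$. As before, for one
such $i$ there are infinitely many $m \geq 1$ with $x^iyx^m \in K$. These
words lead to distinct powers of $x'$. Each of these powers lies in $R$ and
so is also reached by a word $x^ny$, which must be missing from $K$. Thus $J$
is infinite, a contradiction. By Lemma~\ref{lem:action}(2), $F[T']$ is not
Markov.
\end{proof}

\section{Commutative semigroups}
\label{sec:comm}

The proof of the next result in \cite{cm} goes through a refined form of
R\'edei's theorem on finite presentability. Dickson's lemma is enough. No
novelty is claimed for this method, which is standard for abelian groups; see
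\cite[\S~4.3]{epstein} and \cite[Proposition~6.2]{hhr}.

\begin{proposition}[{\cite[\S~9]{cm}}]
A commutative semigroup with a finite generating set is strongly Markov.
\end{proposition}

\begin{proof}
Let $A = \{a_1 < \cdots < a_n\}$ represent any generating set. Order words by
length, and words of equal length lexicographically. Let $L \subseteq A^+$
consist of the least representative of each element. Then $L$ is a
cross-section made up of minimal-length representatives, and by commutativity
it is contained in $Z = a_1^* \cdots a_n^*$.

Let $uav \in L$, where $a \in A$ and $uv \neq \emptyword$. Suppose that a
smaller word $z$ than $uv$ represents $\elt{uv}$. If $|z| < |uv|$, insert $a$
anywhere in $z$; otherwise insert it after the first $|u|$ letters. The
result is a smaller representative of $\elt{uav}$, which is impossible. So
$uv \in L$. Hence $L$ is closed under taking non-empty subsequences, and in
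particular non-empty prefixes.

On $Z$, the subsequence order is the componentwise order on tuples of
exponents. Let $W$ be the set of minimal elements of
$Z - (L \cup \{\emptyword\})$ in this order. Then $W$ is finite (Dickson's
lemma): from an infinite sequence of distinct elements of $W$ one could
extract, one exponent at a time, an infinite subsequence along which all $n$
exponents are non-decreasing, contrary to minimality. Finally, $L$ consists
of the non-empty words in $Z$ having no member of $W$ as a subsequence, and
so is regular.
\end{proof}

The same proof, with the empty word allowed, covers the monoid version.

\section{Virtually abelian and polycyclic groups}
\label{sec:vabel}

In \cite[\S~10]{cm}, non-Markov subsemigroups of a polycyclic group and of a
virtually abelian group are exhibited, each with ten generators; the second
lies in $\mathcal{S}_{11} \ltimes \zset^{11}$. The idea there is to make two
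families of words coincide only along a diagonal. The example below uses the
same idea and settles both cases at once.

Let $D = \langle \rho,\sigma \mid \sigma^2 = e,\ \sigma\rho\sigma =
\rho^{-1} \rangle$ be the infinite dihedral group, with identity $e$. The
group $G = \zset \times \zset \times D \times D$ is both virtually abelian
and polycyclic. Let $S$ be the subsemigroup of $G$ generated by
\[
\elt{a} = (1,0,\rho,e), \quad \elt{b} = (0,1,\sigma,e), \quad
\elt{c} = (1,0,e,\rho), \quad \elt{d} = (0,1,e,\sigma).
\]

\begin{proposition}
The semigroup $S$ has no regular cross-section, and so is not Markov.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:change}, it is enough to rule out a regular cross-section
$K$ over $\{a,b,c,d\}$. Suppose such a $K$ is accepted by an automaton with
$N$ states, and let $m = 2(N!)$. Notice that
\begin{equation}
\label{eq:dihedral}
\elt{a^\alpha ba^\beta ba^\gamma}
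= (\alpha+\beta+\gamma,\ 2,\ \rho^{\alpha-\beta+\gamma},\ e).
\end{equation}
Let $w \in K$ represent $\elt{a^mba^{2m}b} = (3m,2,\rho^{-m},e)$. The second
component shows that $w$ has exactly two letters from $\{b,d\}$. The third is
a negative power of $\rho$, so the number of letters $b$ is even and
non-zero. Hence $w$ contains $b$ twice and does not contain $d$, and the
fourth component then shows that it does not contain $c$. By
\eqref{eq:dihedral}, $w = a^\alpha ba^{2m}ba^\gamma$ with
$\alpha + \gamma = m$.

One of $\alpha$ and $\gamma$ is at least $N$. While reading the corresponding
block, the automaton traverses a loop whose length is at most $N$ and so
divides $m$. Pumping $m$ further letters $a$ into that block gives a word of
$K$ over $\{a,b\}$ that, by \eqref{eq:dihedral}, represents $(4m,2,e,e)$. The
same reasoning with the two factors $D$ interchanged gives a word of $K$ over
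$\{c,d\}$ that represents $(4m,2,e,e)$. These two words are distinct, which
is a contradiction.
\end{proof}

\end{document}
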